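\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bH}{\mathbb H}
\newcommand{\cl}{\overline{\mathbb H}{}^d}
\newcommand{\bd}{\partial\mathbb H^d}
\newcommand{\0}{\mathbf 0}
\newcommand{\Lr}{\Lambda_{\mathrm r}}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\gp}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The sharp threshold in Susskind's question]{Intersecting radial limit sets and the sharp threshold in Susskind's question}
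\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every non-elementary Fuchsian or Kleinian group, with critical exponent $\delta$, has trivially intersecting subgroups whose radial limit sets meet in a set of Hausdorff dimension $\delta$. This answers a question of Das and Simmons. In contrast, we prove that Susskind's conjectured inclusion holds whenever the intersection has positive $\delta$-dimensional Hausdorff measure. For a class of groups containing lattices in every dimension, this threshold is exact among all Hausdorff gauge functions.
\end{abstract}
\maketitle

Let $2\le d<\infty$. We use the ball model of hyperbolic space $\bH^d$, with origin $\0$, and give the sphere $\bd$ the Euclidean metric. For $g\in\Isom(\bH^d)$ put $\|g\|:=\dist_{\bH}(\0,g\0)$. If $G\le\Isom(\bH^d)$ is discrete, its \textsf{limit set} $\Lambda(G)$ consists of the accumulation points of $G\0$ in $\bd$, and $G$ is \textsf{non-elementary} when there are more than two of them. A point $\eta$ belongs to the \textsf{radial limit set} $\Lr(G)$ if infinitely many points of $G\0$ lie within some fixed distance of the ray $[\0,\eta]$. The \textsf{critical exponent} is
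\[
\delta(G):=\inf\Big\{s>0:\sum_{g\in G}e^{-s\|g\|}<\infty\Big\}.
\]
For non-elementary $G$ we have $0<\delta(G)\le d-1$, and the Bishop--Jones theorem \cite{BJ,DSU} states that $\dim_H\Lr(G)=\delta(G)$.

A \textsf{gauge} is a continuous nondecreasing function $h:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$. We write $\HH^h$ for the associated Hausdorff measure, and $\HH^s$ when $h(r)=r^s$. Subgroups $G_1,G_2,\ldots$ of $G$ will be called \textsf{independent} if the natural homomorphism $G_1*G_2*\cdots\to G$ is injective. In particular, independent subgroups have pairwise trivial intersections.

Susskind and Swarup \cite{SS} proved that for geometrically finite subgroups $G_1,G_2$ of a discrete group, the sets $\Lambda(G_1)\cap\Lambda(G_2)$ and $\Lambda(G_1\cap G_2)$ differ only in parabolic fixed points. For arbitrary non-elementary subgroups, the inclusion
\begin{equation}\label{susskind}
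\Lr(G_1)\cap\Lr(G_2)\subseteq\Lambda(G_1\cap G_2)
\end{equation}
was proposed as a question by Susskind \cite{Susskind} and as a conjecture by Anderson \cite{Anderson}. Anderson verified it at those points that are uniformly radial for one of the two subgroups. The conjecture was refuted in \cite{DS}:

\begin{theorem}[Das--Simmons]\label{thmDS}
Some Fuchsian Schottky group has non-elementary subgroups $G_1,G_2$ with $G_1\cap G_2=\{e\}$ and $\Lr(G_1)\cap\Lr(G_2)\neq\emptyset$.
\end{theorem}

Their proof exhibits one common radial limit point. They asked how large the intersection can be, and specifically whether \eqref{susskind} must hold once it has positive Hausdorff dimension. We are not aware of any later progress on these questions. Our main result determines the possible sizes exactly.

\begin{theorem}\label{thmgauge}
Let $G\le\Isom(\bH^d)$ be non-elementary and discrete, let $\delta=\delta(G)$, and assume one of the following:
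\begin{itemize}
\item[(A)] $d\le3$, and $G$ is a lattice or is convex cocompact;
\item[(B)] $G$ is convex cocompact and virtually compact special.\footnote{That is, a finite index subgroup is the fundamental group of a compact special cube complex \cite{HW}.}
\end{itemize}
Then the following conditions on a gauge $h$ are equivalent:
\begin{itemize}
\item[(i)] $h(r)/r^\delta\to\infty$ as $r\to0$;
\item[(ii)] $G$ has independent non-elementary subgroups $G_1,G_2,\ldots$ with
\[
\HH^h\Big(\bigcap_{i=1}^\infty\Lr(G_i)\Big)=\infty;
\]
\item[(iii)] $G$ has non-elementary subgroups $G_1,G_2$ for which \eqref{susskind} fails and for which $\HH^h(\Lr(G_1)\cap\Lr(G_2))>0$.
\end{itemize}
\end{theorem}

Cocompact arithmetic lattices of simplest type exist for every $d$ and satisfy (B), by \cite{BHW}. Taking $h(r)=r^{d-1}\log(1/r)$ for small $r$, we see that in every $\bH^d$ the radial limit sets of trivially intersecting subgroups can meet in a set of the full dimension $d-1$.

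The obstruction at $h(r)=r^\delta$ is present in every discrete group.

\begin{theorem}\label{thmpositive}
Let $G\le\Isom(\bH^d)$ be discrete, let $\delta=\delta(G)$, and let $G_1,G_2\le G$ with $G_2$ non-elementary. If $\sum_{g\in G_1}e^{-\delta\|g\|}=\infty$, then
\[
\Lambda(G_1\cap G_2)=\Lambda(G_2).
\]
In particular, \eqref{susskind} holds if $\HH^\delta(\Lr(G_1))>0$, and hence if $\Lr(G_1)\cap\Lr(G_2)$ has positive Lebesgue measure.
\end{theorem}

At the level of Hausdorff dimension, no finiteness assumption is needed for the counterexamples either.

\begin{theorem}\label{thmdim}
Every non-elementary discrete group $G\le\Isom(\bH^d)$ has independent non-elementary subgroups $G_1,G_2,\ldots$ with $\dim_H\bigcap_i\Lr(G_i)\ge\delta(G)/2$. If $d\le3$, they can be chosen so that
\[
\dim_H\bigcap_{i=1}^\infty\Lr(G_i)=\delta(G)=\dim_H\Lr(G).
\]
\end{theorem}

\begin{remark}
From \cite{DS} we take the idea of distributing algebraically independent initial segments of an infinite word among different subgroups. Infinite index subgroups of nearly maximal growth, which are our building blocks, have been studied in \cite{DFW,LW,CLWY}. For Theorem \ref{thmgauge} we need a quantitative form of this phenomenon at the exponent $\delta$ itself.

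Under the hypothesis of Theorem \ref{thmpositive}, the weaker conclusion $\Lambda(G_1)=\Lambda(G)$ goes back to Dal'bo, Otal and Peign\'e \cite{DOP}. When $G$ is a lattice, the theorem can be deduced from recurrence of the Schreier graph of $G_1$, for which see Hao and Liu \cite{HL}. For general $G$ we construct a suitable random walk, by a procedure modelled on those of Lyons and Sullivan \cite{LS} and of Connell and Muchnik \cite{CM}.
\end{remark}

From now on $G$ is non-elementary and discrete, $\delta=\delta(G)$, $\Lambda=\Lambda(G)$, and $X$ is the compact space $G\0\cup\Lambda$. If $D,O\subset X$ are open and meet $\Lambda$, then
\begin{equation}\label{move}
q(X\setminus D)\subset O\quad\text{for some }q\in G.
\end{equation}
Indeed, one can take a high power of a loxodromic element with repelling point in $D$ and attracting point in $O$.

Let $\gp xy$ be the Gromov product based at $\0$. It is a continuous $[0,\infty]$-valued function of $x,y\in\cl:=\bH^d\cup\bd$, and it is infinite only when $x=y\in\bd$. It is therefore bounded on any product of two disjoint compact sets. We use the following standard facts, in which $\kappa>0$ is an absolute constant, $f,g$ are isometries, $x,y,z\in\cl$, and $\xi,\eta\in\bd$:
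\begin{gather}
\gp xz\ge\min(\gp xy,\gp yz)-\kappa,\qquad |\xi-\eta|=2e^{-\gp\xi\eta},\label{hyp}\\
\gp{g\0}{gx}=\|g\|-\gp{g^{-1}\0}{x},\label{flip}\\
\gp{gx}{gy}\ge\gp xy-\|g\|,\qquad \gp{fg\0}{y}\ge\gp{f\0}{y}-\|g\|,\label{shift}\\
|g'(\xi)|=\frac{1-|g^{-1}\0|^2}{|\xi-g^{-1}\0|^2}=e^{2\gp{g^{-1}\0}{\xi}-\|g\|}.\label{deriv}
\end{gather}
In particular $\gp{g\0}{y}\le\|g\|$ and $e^{-\|g\|}\le|g'|\le e^{\|g\|}$, and
\begin{equation}\label{shadow}
\diam\{\xi\in\bd:\gp\xi y\ge t\}\le2e^{\kappa-t}.
\end{equation}
For $H\le G$, we have $\eta\in\Lr(H)$ if and only if there is $c$ such that $\gp{g\0}{\eta}\ge\|g\|-c$ for infinitely many $g\in H$. The symbol $\lesssim$ denotes inequality up to a multiplicative constant.

\medskip
All of our counterexamples come from one construction, whose input is the following property.

\begin{definition}
Let $s>0$. A measure $p$ on $G$ is \textsf{$(M,s)$-spread} if
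\[
p\{g:\gp{g\0}{y}\ge t\}\le Me^{-st}\qquad\text{for all }y\in\cl,\ t\in\mathbb R.
\]
A set $D$ is \textsf{wandering} for $K\le G$ if $kD\cap D=\emptyset$ for all $k\in K\setminus\{e\}$. We say that $G$ has \textsf{property $(P_s)$} if there are a constant $M$ and an open set $D\subset X$ meeting $\Lambda$ such that, for every $N$, there exist a subgroup $K\le G$ for which $D$ is wandering, and an $(M,s)$-spread probability measure supported on a finite subset of $\{k\in K:\|k\|\ge N\}$.
\end{definition}

It is important that $K$ may depend on $N$, while $M$ and $D$ may not.

\begin{proposition}\label{construction}
Suppose that $G$ has property $(P_s)$, and let $h$ be a gauge with $h(r)/r^s\to\infty$ as $r\to0$. Let $O\subset X\setminus\{\0\}$ be open and meet $\Lambda$. Then there are independent non-elementary subgroups $G_1,G_2,\ldots$ of $G$ with $\HH^h(\bigcap_i\Lr(G_i))=\infty$, such that each nontrivial element of $\langle G_1,G_2,\ldots\rangle$ maps $X\setminus O$ into $O$.
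\end{proposition}

\begin{proof}
Choose disjoint open sets $O_0,O_1,\ldots\subset O$ meeting $\Lambda$, and use \eqref{move} to find $q_m\in G$ with $E_m:=q_m(X\setminus D)\subset O_m$. Put $M_m=Me^{2s\|q_m\|}$. Conjugating by $q_m$ and using \eqref{shift}, we obtain for any $m$ and $N$ a subgroup $A_m\le G$ with
\begin{equation}\label{pingpong}
a(X\setminus E_m)\subset E_m\qquad(a\in A_m\setminus\{e\}),
\end{equation}
and an $(M_m,s)$-spread probability measure $p_m$ supported on finitely many elements of $A_m$ of norm at least $N$. The value of $N$ for each $m$ will be chosen below. Whatever the choice, a reduced word $a_1\cdots a_l$ with $a_i\in A_{m_i}$ maps $X\setminus E_{m_l}$, and in particular $\0$, into $E_{m_1}$. Thus the $A_m$ are independent. The groups $G_i$ will lie in the group generated by the $A_m$, which gives the last assertion of the proposition.

\emph{A tree of words.} We construct finite sets $U_n\subset G$, labels $m(u)$ for their elements, and numbers $T_n$. Start with $U_0=\{e\}$, $m(e)=0$ and $T_0=0$. At the beginning of step $n\ge1$, the elements $u\in U_{n-1}$ are words in the groups $A_m$ already chosen, while the groups $A_{m(u)}$ have not yet been chosen. Assign to the elements $u\in U_{n-1}$ pairwise distinct labels $m'(u)$ that have not been used before, and put
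\[
\rho(u)=\begin{cases}e&n\text{ odd},\\ u^{-1}&n\text{ even},\end{cases}
\qquad F(u)=\rho(u)E_{m'(u)}.
\]
By \eqref{pingpong}, $F(u)\subset E_l$ for some $l\ne m(u)$. So there is $c_n\ge0$ with
\begin{equation}\label{cn}
\gp yz\le c_n\qquad(u\in U_{n-1},\ y\in E_{m(u)},\ z\in F(u)).
\end{equation}
Let
\[
L_n=\max_{u\in U_{n-1}}e^{s(2\|u\|+2c_n+\kappa)}M_{m(u)}(1+M_{m'(u)}),
\]
and choose $T_n\ge T_{n-1}+1$ so large that
\begin{equation}\label{Tn}
L_nr^s\le h(r)/n\qquad(0<r\le2e^{-T_n}).
\end{equation}
Only now do we choose $A_m$ and $p_m$ for the labels $m=m(u)$, $u\in U_{n-1}$. We require that all elements of $\supp p_m$ have norm at least $T_n+c_n+2\max_{u\in U_{n-1}}\|u\|$. The \textsf{children} of $u\in U_{n-1}$ are the elements
\[
u\,x\,\rho(u),\qquad x\in\supp p_{m(u)}.
\]
Each child $v$ of $u$ receives the label $m(v)=m'(u)$, and $U_n$ is the set of all these children. The displayed products involve no cancellation, so a child determines $u$ and $x$. Two elements of $U_n$ have the same label exactly when they have the same parent.

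Consider a branch $u_0,u_1,\ldots$ of this tree, with $u_n=u_{n-1}x_n\rho(u_{n-1})$. The compact sets
\[
Q_n:=u_nE_{m(u_n)}=u_{n-1}x_nF(u_{n-1})
\]
decrease, by \eqref{pingpong}. Since $x_n^{-1}\0\in E_{m(u_{n-1})}$, formulas \eqref{flip} and \eqref{cn} give
\begin{equation}\label{track}
\gp{x_n\0}{x_nz}\ge\|x_n\|-c_n\qquad(z\in F(u_{n-1})).
\end{equation}
Hence $\gp{y}{y'}\ge T_n-\kappa$ for all $y,y'\in Q_n$. It follows that $\bigcap_nQ_n$ is a single point $\eta\in\Lambda$, which depends continuously on the branch. Write $\zeta_n=u_n^{-1}\eta\in E_{m(u_n)}$.

If $n\ge2$ is even, then the reduced word $u_n^{-1}=u_{n-1}x_n^{-1}u_{n-1}^{-1}$ begins with $x_1\in A_0$. Thus $u_n^{-1}\0\in E_0$, whereas $\zeta_n\in X\setminus O_0$. These two compact sets are disjoint, so by \eqref{flip} there is a constant $c_*$, independent of $n$, with
\begin{equation}\label{radial}
\gp{u_n\0}{\eta}\ge\|u_n\|-c_*\qquad(n\text{ even}).
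\end{equation}

\emph{The subgroups.} For even $n\ge2$, let $H_n$ be generated by the groups $vA_{m(v)}v^{-1}$, $v\in U_{n-1}$. Then $U_n\subset H_n$. Partition the positive even integers into infinite sets $I_1,I_2,\ldots$ and put $G_i=\langle H_n:n\in I_i\rangle$. Since $\|u_n\|\ge T_n\to\infty$, \eqref{radial} shows that the endpoint $\eta$ of every branch lies in $\bigcap_i\Lr(G_i)$.

We claim that the $H_n$, and hence the $G_i$, are independent. Let $\Gamma_n$ be generated by the groups $A_m$ chosen in the first $n$ steps. For even $n$ we have $H_2,\ldots,H_{n-2}\le\Gamma_{n-2}$. By induction it is therefore enough to show that $\Gamma_{n-2}$ and the groups $vA_{m(v)}v^{-1}$, $v\in U_{n-1}$, are independent. A reduced word in these groups that involves at least one of the conjugates can be rewritten as
\[
\gamma_0a_1\gamma_1\cdots a_l\gamma_l,\qquad a_i\in A_{m(v_i)}\setminus\{e\},\quad\gamma_i\in\Gamma_{n-1}.
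\]
Here, for $0<i<l$, we have $\gamma_i=v_i^{-1}w_iv_{i+1}$ with $w_i\in\Gamma_{n-2}$, and $w_i\neq e$ if $v_i=v_{i+1}$. Now $\Gamma_n$ is the free product of $\Gamma_{n-1}$ and the groups chosen at step $n$. So the word is nontrivial provided that $\gamma_i\ne e$ whenever $m(v_i)=m(v_{i+1})$. In that case, since $n-1$ is odd, we have $v_i=ux$ and $v_{i+1}=ux'$ with $u\in U_{n-2}$ and $x,x'\in A_{m(u)}$. If $\gamma_i=e$, then
\[
u^{-1}w_iu=x(x')^{-1}\in\Gamma_{n-2}\cap A_{m(u)}=\{e\}.
\]
This gives $w_i=e$ and $v_i=v_{i+1}$, which was excluded. The claim follows.

\emph{The measure.} Choose a branch at random by letting $x_n$ have law $p_{m(u_{n-1})}$, given $u_{n-1}$. We have $\zeta_{n-1}=x_n\rho(u_{n-1})\zeta_n$ and $\rho(u_{n-1})\zeta_n\in F(u_{n-1})$. So \eqref{track} gives $\gp{x_n\0}{\zeta_{n-1}}\ge\|x_n\|-c_n\ge T_n$. By \eqref{hyp} and the spread condition,
\begin{equation}\label{onestep}
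\mathbb P\big(\gp{\zeta_{n-1}}{y}\ge t\ \big|\ u_{n-1}\big)\le M_{m(u_{n-1})}e^{s(\kappa-t)}\qquad(y\in X,\ t\le T_n).
\end{equation}
The main point is to extend this estimate to $t\le T_{n+1}$, with a constant that was known before $T_n$ was chosen. Fix such a $t$ and a point $y\in X$, and condition on $u_{n-1}=u$. Abbreviate $m=m(u)$, $m'=m'(u)$, $\rho=\rho(u)$ and $x=x_n$. We split the event $\gp{\zeta_{n-1}}{y}\ge t$ into two parts.

If $\|x\|\ge t-c_n$, then $\gp{x\0}{y}\ge t-2c_n-\kappa$. This part has probability at most $M_me^{s(2c_n+\kappa-t)}$.

If $\|x\|<t-c_n$, then $\gp{\rho\zeta_n}{x^{-1}y}\ge t-\|x\|>c_n$, and so $x^{-1}y\notin E_m$ by \eqref{cn}. By \eqref{pingpong}, at most one $x\in A_m$ has this property. For this $x$, the spread condition at the point $x\0$ gives $p_m(x)\le M_me^{-s\|x\|}$. Moreover, our event forces $\gp{\zeta_n}{\rho^{-1}x^{-1}y}\ge t-\|x\|-\|u\|$. Applying \eqref{onestep} with $n+1$ in place of $n$, we see that this part has probability at most
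\[
M_me^{-s\|x\|}\cdot M_{m'}e^{s(\kappa-t+\|x\|+\|u\|)}=M_mM_{m'}e^{s(\kappa+\|u\|-t)}.
\]

Finally, $\gp\eta\xi\ge t$ implies $\gp{\zeta_{n-1}}{u^{-1}\xi}\ge t-\|u\|$. Adding the two bounds and averaging over $u$, we obtain
\[
\mathbb P(\gp\eta\xi\ge t)\le L_ne^{-st}\qquad(\xi\in\Lambda,\ t\le T_{n+1}).
\]
By \eqref{hyp} and \eqref{Tn}, it follows that $\mathbb P(|\eta-\xi|\le r)\le h(r)/n$ for $2e^{-T_{n+1}}\le r\le2e^{-T_n}$. As this holds for all $n$, the same bound is valid for all $r\le2e^{-T_n}$. The mass distribution principle now gives $\HH^h(\bigcap_i\Lr(G_i))\ge n$ for every $n$. In particular each $\Lr(G_i)$ is uncountable, so each $G_i$ is non-elementary.
\end{proof}

To verify $(P_\delta)$ we will cut large finite covers of $G\backslash\bH^d$ along a fixed wall. The next lemma collects the known results that supply the wall. Recall that a subgroup is \textsf{separable} if it is an intersection of finite index subgroups. We count the trivial group and loxodromic cyclic groups as convex cocompact.

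\begin{lemma}\label{wall}
Assume \textup{(A)} or \textup{(B)}. After replacing $G$ by a torsion-free subgroup of finite index, there are an action of $G$ without inversions on a simplicial tree $\TT$, a nonempty closed convex $G$-invariant set $Y\subset\bH^d$, a continuous equivariant map $\pi:Y\to\TT$, and a midpoint $z$ of an edge, such that:
\begin{itemize}
\item[(a)] the stabilizer $W$ of $z$ is convex cocompact and separable in $G$;
\item[(b)] $W$ acts cocompactly on $Z:=\pi^{-1}(z)$;
\item[(c)] some loxodromic $\gamma\in G$ translates $\TT$ along a line through $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (B), and pass to the fundamental group of a compact special cube complex. Some hyperplane gives a nontrivial splitting of this group. Let $\TT$ be its Bass--Serre tree, so that (c) holds. The edge group is quasiconvex, hence convex cocompact. Quasiconvex subgroups of hyperbolic compact special groups are separable \cite{HW}, which gives (a). Since $G$ acts freely and properly on $\bH^d$ and $\TT$ is contractible, there is a continuous equivariant map $\bH^d\to\TT$. Restrict it to the convex hull $Y$ of $\Lambda$. A compact set whose translates cover $Y$ meets only finitely many translates of $Z$, which gives (b).

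Convex cocompact groups with $d\le3$ satisfy (B), by the theorems of Agol \cite{Agol} and Wise \cite{Wise}. It remains to treat non-uniform lattices with $d\le3$. In this case some finite manifold cover contains a closed, embedded, two-sided, $\pi_1$-injective hypersurface $\Sigma$ whose group $W$ satisfies (a). For $d=2$, take a simple closed geodesic. For $d=3$, take a closed immersed quasi-Fuchsian surface \cite{MZ,BC}. Finitely generated subgroups of finitely generated Kleinian groups are separable \cite{Agol,Wise}, so this surface can be taken to be embedded in a finite cover \cite{Scott}. Let $\TT$ be the tree dual to the lifts of $\Sigma$, let $Y=\bH^d$, and let $\pi$ be the usual collapsing map, for which $Z$ is a lift of $\Sigma$. For (c), take a high power of a loxodromic element whose fixed points lie on opposite sides of $\Lambda(W)$.
\end{proof}

In cases (A) and (B), the series $\sum_{g\in G}e^{-\delta\|g\|}$ diverges, and $\Lambda$ carries an Ahlfors $\delta$-regular measure $\mu$ satisfying $\mu(gE)=\int_E|g'|^\delta\,d\mu$ for $g\in G$; see \cite{Sullivan}. For a lattice, $\mu$ is Lebesgue measure.

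\begin{lemma}\label{Pdelta}
If $G$ is as in the conclusion of Lemma \ref{wall} and $\0\in Z$, then $G$ has property $(P_\delta)$.
\end{lemma}

\begin{proof}
Choose $R$ such that $Z$ lies in the $R$-neighbourhood of $W\0$. Let $\TT_+,\TT_-$ be the components of $\TT\setminus\{z\}$. The fixed points of $\gamma$ are not in $\Lambda(W)$, since otherwise a positive power of $\gamma$ would lie in $W$ \cite[Corollary 1]{SS}. They therefore have open half-space neighbourhoods in $\cl$ that miss $Z$ and are wandering for $W$. Each of these meets $Y$ in a connected set, which $\pi$ maps into $\TT_+$ or $\TT_-$. Both signs occur, because $\pi(\gamma^{\pm n}\0)=\gamma^{\pm n}z$. Intersecting with $X$, we obtain open sets $D_+,D_-\subset X$ that meet $\Lambda$, are wandering for $W$, and satisfy
\[
\pi(D_\sigma\cap G\0)\subset\TT_{-\sigma}\qquad(\sigma=\pm).
\]
By \eqref{move}, choose $q_\pm\in G$ so that the compact sets $E_\sigma=q_\sigma(X\setminus D_\sigma)$ are disjoint, and so that $D:=X\setminus(E_+\cup E_-)$ contains $\0$ and meets $\Lambda$. Put $Q=\max\|q_\pm\|$. None of these objects depends on $N$.

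Given $N\ge1$, use separability to find a finite index subgroup $G_N\ge W$ such that $\|g\|\ge N+2Q$ for all $g\in G_N\setminus W$. Let $V_\sigma$ be the component of $\TT\setminus G_Nz$ that lies in $\TT_\sigma$ and is adjacent to $z$. Define
\[
K_{\sigma\tau}=\{k\in G_N:kV_\tau=V_\sigma\},\qquad K=\big\langle q_\sigma K_{\sigma\tau}q_\tau^{-1}:\sigma,\tau=\pm\big\rangle.
\]
Note that $K_{\sigma\tau}^{-1}=K_{\tau\sigma}$ and $K_{\sigma\tau}K_{\tau\upsilon}\subset K_{\sigma\upsilon}$.

\emph{The set $D$ is wandering for $K$.} We first check that $kD_\tau\cap D_\sigma=\emptyset$ for $k\in K_{\sigma\tau}\setminus\{e\}$. If $k\in W$, then $\sigma=\tau$, and this holds by the choice of $D_\sigma$. Otherwise $z$ and $kz$ are distinct boundary points of $V_\sigma$. The half-trees $\TT_{-\sigma}$ and $k\TT_{-\tau}$ lying beyond them are then disjoint. So the open set $kD_\tau\cap D_\sigma$ misses the dense subset $G\0$ of $X$, and is empty.

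Consequently $q_\sigma kq_\tau^{-1}$ maps $X\setminus E_\tau$ into $E_\sigma$. In a shortest expression $\prod_iq_{\sigma_i}k_iq_{\tau_i}^{-1}$ for a nontrivial element of $K$, we have $k_i\ne e$ and $\tau_i\ne\sigma_{i+1}$. Such an element therefore maps $D$ into $E_{\sigma_1}$.

\emph{The long elements of $K$ have definite mass.} Let $\mathcal R=\bigcup_{\sigma,\tau}K_{\sigma\tau}\setminus W$. Take $g\in G_N\setminus W$, and list in order the points $z=z_0,z_1,\ldots,z_l=gz$ of $G_Nz$ on the segment $[z,gz]$. Since $\pi([\0,g\0])$ is a path from $z$ to $gz$, there are points $\0=y_0,y_1,\ldots,y_l=g\0$, in this order on $[\0,g\0]$, with $\pi(y_i)=z_i$. Choose $g_i\in G_N$ with $g_iz=z_i$ and $\dist_\bH(g_i\0,y_i)\le R$, taking $g_0=e$ and $g_l=g$. Put $k_i=g_{i-1}^{-1}g_i$. The open segment $(z,k_iz)$ lies in a single component of $\TT\setminus G_Nz$, so $k_i\in\mathcal R$. Also $g=k_1\cdots k_l$ and $\sum_i\|k_i\|\le\|g\|+2Rl$. Hence
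\[
\sum_{g\in G_N\setminus W}e^{-\delta\|g\|}\le\sum_{l\ge1}\Big(e^{2R\delta}\sum_{k\in\mathcal R}e^{-\delta\|k\|}\Big)^l.
\]
Since $G_N$ contains a power of $\gamma$, we have $G_N\neq W$, and so finitely many translates of $G_N\setminus W$ cover $G$. The left side is therefore infinite, which forces $\sum_{k\in\mathcal R}e^{-\delta\|k\|}\ge e^{-2R\delta}$. One of the four sets $K_{\sigma\tau}\setminus W$ carries at least a quarter of this sum, so
\begin{equation}\label{mass}
\sum_{k\in K,\ \|k\|\ge N}e^{-\delta\|k\|}\ge\tfrac14e^{-2(R+Q)\delta}.
\end{equation}

\emph{This mass is spread.} Fix a compact set $F\subset D\cap\Lambda$ with $\mu(F)>0$, and a bound $c$ for the Gromov product on $(X\setminus D)\times F$. Let $k\in K\setminus\{e\}$ satisfy $\gp{k\0}{y}\ge t$. Since $k^{-1}\0\notin D$, each $\xi\in kF$ satisfies $\gp{k\0}{\xi}\ge\|k\|-c\ge t-c$, and so $\gp\xi y\ge t-c-\kappa$. The sets $kF$ are disjoint, and $\mu(kF)\ge e^{-\delta\|k\|}\mu(F)$. By \eqref{shadow} and Ahlfors regularity,
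\[
\sum_{k\in K\setminus\{e\},\ \gp{k\0}{y}\ge t}e^{-\delta\|k\|}\lesssim e^{-\delta t},
\]
with a constant independent of $N$, $y$ and $t$. To finish, restrict the weights $e^{-\delta\|k\|}$ in \eqref{mass} to a finite set carrying at least half of the stated lower bound, and normalize.
\end{proof}

We turn to Theorem \ref{thmpositive}. Its proof rests on the fact that, on a suitable part of $G$, the terms of the Poincar\'e series are dominated by the Green function of a possibly killed random walk.

\begin{proposition}\label{green}
Let $\alpha,\beta\in\bd$ be distinct. There exist $\nu:G\to[0,\infty)$ with $\sum_g\nu(g)\le1$, neighbourhoods $O_\alpha,O_\beta$ of $\alpha,\beta$ in $\cl$, and $\lambda>0$ with the following property. If $g\in G$ satisfies $g^{-1}\0\in O_\alpha$ and $g\0\in O_\beta$, then
\[
\nu(g)>0\qquad\text{and}\qquad\GG(g):=\sum_{j\ge0}\nu^{*j}(g)\ge\lambda e^{-\delta\|g\|}.
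\]
\end{proposition}

\begin{proof}
Choose $r_0\in(0,1)$ such that $B=\{\xi\in\bd:|\xi-\beta|\le r_0\}$ omits $\alpha$. Let $O_\alpha$ be a compact neighbourhood of $\alpha$ disjoint from $B$. Put $b(g)=\max_{\xi\in B}\gp{g^{-1}\0}{\xi}$, and fix $c\ge2\kappa$ such that $b(g)\le c-2\kappa$ whenever $g^{-1}\0\in O_\alpha$. Call $v\in G$ \textsf{good} if $b(v)\le c$. The identity is good.

Let $\psi(\xi)=\max(0,r_0-|\xi-\beta|)$. For a function $f$ on $\bd$ write $f^v=(f\circ v^{-1})\,|(v^{-1})'|^\delta$, so that $(f^u)^v=f^{vu}$. Good elements $v$ have the following properties, with uniform constants.
\begin{itemize}
\item[(G1)] $\gp{v\0}{x}\ge\|v\|-c$ for $x\in vB$, and $\diam(vB)\lesssim e^{-\|v\|}$.
\item[(G2)] There is $J\geq1$ such that, for all $x$ and $n$, at most $J$ good elements $v$ satisfy $x\in vB$ and $n\le\|v\|<n+1$.
\item[(G3)] The function $e^{-\delta\|v\|}\psi^v$ vanishes outside $vB$, is at most $1$, and has Lipschitz constant $\lesssim e^{\|v\|}$.
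\end{itemize}
Indeed, (G1) follows from \eqref{flip} and \eqref{shadow}. Two elements $v,v'$ as in (G2) satisfy $\gp{v\0}{v'\0}\ge n-c-\kappa$, so $\|v^{-1}v'\|\le2(c+\kappa+1)$, and (G2) follows from discreteness. By \eqref{deriv}, the function in (G3) equals $(\psi\chi)\circ v^{-1}$, where
\[
\chi(\xi)=e^{-2\delta\gp{v^{-1}\0}{\xi}}=\bigg(\frac{|\xi-v^{-1}\0|}{1+|v^{-1}\0|}\bigg)^{2\delta}.
\]
On $B$ the fraction lies in $[e^{-c},1]$, so $\psi\chi$ is uniformly Lipschitz. Since $v^{-1}$ is $e^{\|v\|}$-Lipschitz, (G3) follows.

\emph{Definition of $\nu$.} Let
\[
S=\{u\in G:b(u)\le c-\kappa,\ \|u\|>2(c+\kappa)\},\qquad S_n=\{u\in S:n\le\|u\|<n+1\}.
\]
Fix a small $\varepsilon>0$. Set $\nu=0$ outside $S$ and $f_0=\psi$, and define recursively
\[
\nu(u)=\varepsilon e^{-\delta\|u\|}\min_{uB}f_n\quad(u\in S_n),\qquad f_{n+1}=f_n-\sum_{u\in S_n}\nu(u)\psi^u.
\]
By (G2) and (G3), $(1-\varepsilon J)f_n\le f_{n+1}\le f_n$. We require $1-\varepsilon J\ge e^{-1/2}$. Then
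\begin{equation}\label{slow}
0\le f_n\le f_m\le e^{(n-m)/2}f_n\quad(m\le n),\qquad\sum_u\nu(u)\psi^u\le\psi.
\end{equation}
In particular, $\nu(u)>0$ if and only if $u\in S$ and $\psi>0$ on $uB$.

Let $u\in S_n$, and let $x$ and $y$ be points where $f_n|_{uB}$ is largest and smallest, respectively. For each $m<n$, at most $2J$ elements $v\in S_m$ have $x\in vB$ or $y\in vB$. For these we have $\min_{vB}f_m\le e^{(n-m)/2}f_n(x)$. So (G1) and (G3) give
\[
f_n(x)-f_n(y)\lesssim e^{-n}+\varepsilon\sum_{m<n}e^{(n-m)/2}f_n(x)\,e^{m-n}\lesssim e^{-n}+\varepsilon f_n(x),
\]
with constants independent of $\varepsilon$. Fix $\varepsilon$ so small that the last term, multiplied by its implied constant, is at most $f_n(x)/2$. From now on constants may depend on $\varepsilon$. We have shown that
\begin{equation}\label{harnack}
\max_{uB}f_n\lesssim e^{\delta\|u\|}\nu(u)+e^{-\|u\|}\qquad(u\in S_n).
\end{equation}

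\emph{An upper bound for $\GG$.} Let $v$ be good and $\nu(u)>0$. Then $u\beta\in B$, so $\gp{v^{-1}\0}{u\beta}\le c$, while $\gp{u\0}{u\beta}\ge\|u\|-c>c+\kappa$. By \eqref{hyp}, $\gp{v^{-1}\0}{u\0}\le c+\kappa$. Therefore
\[
\|vu\|=\|v\|+\|u\|-2\gp{v^{-1}\0}{u\0}>\|v\|,
\]
and $\gp{u^{-1}\0}{(vu)^{-1}\0}>c$ by \eqref{flip}. As $b(u)\le c-\kappa$, another use of \eqref{hyp} shows that $vu$ is good. Thus norms increase strictly along the walk, $\GG(e)=1$, and $\GG$ is supported on good elements.

Let $\GG_j=\sum_{i\le j}\nu^{*i}$. We claim that $\GG_j(v)\psi^v\le\psi$ for all $v$. This is clear if $j=0$ or $v=e$. For $v\ne e$, induction and \eqref{slow} give
\[
\GG_{j+1}(v)\psi^v=\sum_u\nu(u)\big(\GG_j(u^{-1}v)\psi^{u^{-1}v}\big)^u\le\sum_u\nu(u)\psi^u\le\psi.
\]
Evaluating at $v\beta$ and using \eqref{deriv}, we get
\begin{equation}\label{upper}
\GG(v)\le e^{2c\delta}e^{-\delta\|v\|}.
\end{equation}
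For every $\theta>0$, the triangle inequality now yields
\[
\sum_{j\ge0}\Big(\sum_u\nu(u)e^{-\theta\|u\|}\Big)^j\le\sum_v\GG(v)e^{-\theta\|v\|}<\infty.
\]
The inner sum is therefore less than $1$. Letting $\theta\to0$ gives $\sum_u\nu(u)\le1$.

\emph{The lower bound.} Let $L>2(c+\kappa)$ be large, and put $O_\beta=\{y:\gp y\beta>L\}$. The implied constants below do not depend on $L$ or $g$. Suppose that $g^{-1}\0\in O_\alpha$ and $g\0\in O_\beta$. Then $\|g\|>L$ and $g\in S$. By (G1) and \eqref{hyp}, we have $\psi\ge r_0/2$ on $gB$ once $L$ is large. In particular $\nu(g)>0$.

Let $V=\{v:\GG(v)>0,\ \|v\|\le\|g\|-L\}$, a finite set containing $e$. Since norms increase along the walk, $\sum_{v\in V}\GG(v)\nu(v^{-1}w)$ equals $\GG(w)$ for $w\in V\setminus\{e\}$, and vanishes for $w=e$. Hence
\begin{equation}\label{telescope}
\psi=\sum_{v\in V}\GG(v)\Big(\psi^v-\sum_{u:\,vu\in V}\nu(u)\psi^{vu}\Big).
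\end{equation}
We evaluate this at $x=g\beta$. Fix $v\in V$ and put $m=\lfloor\|g\|-L-\|v\|\rfloor$. Every $u$ with $\nu(u)>0$ and $\|u\|<m$ occurs in the inner sum. So the bracket is at most $e^{\delta\|v\|}f_m(v^{-1}x)$, which vanishes unless $x\in vB$.

Assume that $x\in vB$, and put $w=v^{-1}g$. By (G1), $\gp{v\0}{g\0}\ge\|v\|-c-\kappa$, so
\[
L\le\|g\|-\|v\|\le\|w\|\le\|g\|-\|v\|+2(c+\kappa).
\]
Also $\gp{g^{-1}\0}{w^{-1}\0}=\|g\|-\gp{g\0}{v\0}\ge L$. Since $b(g)\le c-2\kappa$, \eqref{hyp} gives $b(w)\le c-\kappa$. Thus $w\in S_n$ for some $n$ with $0\le n-m\le L+2(c+\kappa)+1$. As $v^{-1}x\in wB$, the estimates \eqref{slow} and \eqref{harnack} give
\[
f_m(v^{-1}x)\lesssim e^{L/2}\big(e^{\delta(\|g\|-\|v\|)}\nu(v^{-1}g)+e^{\|v\|-\|g\|}\big).
\]
Substituting this in \eqref{telescope}, and using \eqref{upper} and (G2), we find
\begin{align*}
r_0/2&\lesssim e^{L/2}e^{\delta\|g\|}\sum_v\GG(v)\nu(v^{-1}g)+e^{L/2}\sum_{v\in V,\ x\in vB}e^{\|v\|-\|g\|}\\
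&\lesssim e^{L/2}e^{\delta\|g\|}\GG(g)+e^{-L/2}.
\end{align*}
Fixing $L$ so large that the last term can be absorbed on the left completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmpositive}]
Every open set meeting $\Lambda(G_2)$ contains the limit set of a rank two Schottky subgroup $F\le G_2$. A nontrivial element of $F$ is loxodromic, with fixed points in $\Lambda(F)$. So it suffices to show that $F\cap G_1\ne\{e\}$ for every such $F$.

Suppose instead that $F=\langle a,b\rangle$ meets $G_1$ trivially. Apply Proposition \ref{green} to the repelling and attracting points $\alpha,\beta$ of $a$. For large $n$, the elements $u_1=a^n$ and $u_2=a^nba^n$ satisfy $\nu(u_i)>0$. They freely generate a subgroup of $F$.

We claim that
\begin{equation}\label{transient}
\sum_{g\in f_1G_1f_2}\GG(g)<\infty\qquad(f_1,f_2\in F).
\end{equation}
This is a standard comparison of Dirichlet forms (cf.\ \cite[\S2]{Woess}), which we spell out. On the real Hilbert space $\ell^2(G_1\backslash G)$, let $R_u\phi(x)=\phi(xu)$ and $P=\sum_u\nu(u)R_u$. Put $x=G_1f_1^{-1}$ and $y=G_1f_2$. For $\frac12\le\theta<1$, let $\phi=\sum_j\theta^jP^j\mathbf 1_y$. Since $\sum_u\nu(u)\le1$,
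\[
\phi(y)=(\phi-\theta P\phi,\phi)_{\ell^2}\ge\frac\theta2\sum_u\nu(u)\|R_u\phi-\phi\|_2^2.
\]
The nonamenable group $\langle u_1,u_2\rangle$ acts freely on the set $\{G_1f:f\in F\}$, which contains $x$ and $y$. The spectral gap of its regular representation therefore gives
\[
\phi(x)^2+\phi(y)^2\lesssim\sum_{i=1,2}\|R_{u_i}\phi-\phi\|_2^2\lesssim\phi(y),
\]
uniformly in $\theta$. Thus $\phi(y)$, and then $\phi(x)$, stays bounded as $\theta\to1$. The limit of $\phi(x)$ is the sum in \eqref{transient}, which proves the claim.

By compactness and discreteness, there is $(\xi,\xi')\in\bd\times\bd$ such that $\sum_{g\in G_1}e^{-\delta\|g\|}$ still diverges when $(g\0,g^{-1}\0)$ is restricted to any neighbourhood of $(\xi,\xi')$. Every $F$-orbit in $\bd$ accumulates at $\alpha$ and $\beta$. So we can choose $f_1,f_2\in F$ with $f_1\xi$ in the interior of $O_\beta$ and $f_2^{-1}\xi'$ in the interior of $O_\alpha$. If $(g\0,g^{-1}\0)$ is close enough to $(\xi,\xi')$, then Proposition \ref{green} applies to $f_1gf_2$ and gives $e^{-\delta\|g\|}\lesssim\GG(f_1gf_2)$. This contradicts \eqref{transient}.

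For the last assertion, note that if $\sum_{g\in G_1}e^{-\delta\|g\|}<\infty$, then \eqref{shadow} and the Hausdorff--Cantelli lemma give $\HH^\delta(\Lr(G_1))=0$. Since $\delta\le d-1$, the set $\Lr(G_1)$ is then also Lebesgue null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgauge}]
Assume (i). To prove (ii) we may pass to a finite index subgroup of $G$. We may also conjugate $G$, since M\"obius maps of the sphere are bi-Lipschitz and (i) is preserved when $h(r)$ is replaced by $h(r/C)$. So we may assume that the conclusion of Lemma \ref{wall} holds with $\0\in Z$. Now (ii) follows from Lemma \ref{Pdelta} and Proposition \ref{construction}. Clearly (ii) implies (iii).

Suppose that (i) fails, so that $h(r_j)\lesssim r_j^\delta$ for some positive $r_j\to0$. By Ahlfors regularity, a subset of $\Lambda$ of diameter $r\ge r_j$ can be covered by $\lesssim(r/r_j)^\delta$ sets of diameter at most $r_j$. Hence $\HH^h\lesssim\HH^\delta$ on subsets of $\Lambda$. By Theorem \ref{thmpositive}, (iii) fails as well.
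\end{proof}

It remains to prove Theorem \ref{thmdim}. Let $\delta^*$ be the supremum of $\delta(K)$ over all torsion-free non-elementary subgroups $K\le G$ with $\Lambda(K)\ne\Lambda$. The first inequality in the next lemma also follows from \cite{CLWY}; we include a short proof.

\begin{lemma}\label{deltastar}
We have $\delta^*\ge\delta/2$, and $\delta^*=\delta$ if $d\le3$.
\end{lemma}

\begin{proof}
Fix $0<s<\delta$. Choose loxodromic $a_1,a_2\in G$ and disjoint compact sets $E_1,E_2\subset X$ with $a_i^k(X\setminus E_i)\subset E_i$ for all $k\ne0$. By \eqref{hyp}, there is $c$ such that each $g\in G$ has an index $i(g)$ with $\gp{g^{-1}\0}{y}\le c$ for all $y\in E_{i(g)}$. Then $\gp{g\0}{y}\ge\|g\|-c$ for $y\in gE_{i(g)}$. If $\|g\|,\|g'\|\in[n,n+1)$ and $gE_{i(g)}$ meets $g'E_{i(g')}$, it follows that $\|g^{-1}g'\|\le2(c+\kappa+1)$.

So for arbitrarily large $n$ we can find $q+1$ elements $g$ with norm in $[n,n+1)$, where $q\ge e^{sn}$, whose sets $gE_{i(g)}$ are pairwise disjoint and omit $\0$. By ping-pong, the corresponding elements $ga_{i(g)}g^{-1}$ freely generate a free group. The first $q$ of them generate a group $K$ whose limit set omits the fixed points of the last one. These generators have norm at most $2n+C$, with $C$ independent of $n$. Counting positive words gives $\delta(K)\ge sn/(2n+C)$. Hence $\delta^*\ge\delta/2$.

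For the second assertion we may take $d=3$, regarding $\bH^2$ as a plane in $\bH^3$. We use three known facts about a non-elementary Kleinian group $H$.
\begin{itemize}
\item $\delta(H)$ is the supremum of the critical exponents of the finitely generated subgroups of $H$ \cite{Sullivan}.
\item A normal subgroup of $H$ with amenable quotient has critical exponent $\delta(H)$ \cite{Roblin}.
\item Suppose that $K\le H$ is finitely generated, has infinite index, and satisfies $\Lambda(K)=\Lambda(H)$. Then $H$ is a lattice that virtually fibers over $K$. In particular, a finite index subgroup $K^0\le K$ is normal in a finite index subgroup $H^0\le H$. This consequence of the tameness and covering theorems is \cite[Theorem 1.5]{YJ}.
\end{itemize}
By the first fact and Selberg's lemma, $G$ has a finitely generated, torsion-free, orientation-preserving, non-elementary subgroup $H$ with $\delta(H)>s$. If $H$ is not a lattice, then a compact core of $H\backslash\bH^3$ has a boundary component of positive genus, so $H$ maps onto $\mathbb Z$. If $H$ is a lattice, then after passing to a finite index subgroup there is an epimorphism $\varphi$ from $H$ onto a free group of rank two \cite{Agol,CLR}. In this case we map $H$ onto $\mathbb Z$ through $\varphi$.

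In either case, the first two facts give a finitely generated non-elementary subgroup $K$ of the kernel of $H\to\mathbb Z$ with $\delta(K)>s$. In the lattice case we add a generator, if necessary, so that $\varphi(K)\ne\{e\}$. Suppose that $\Lambda(K)=\Lambda(H)$. By the third fact we are in the lattice case, and $\varphi(K^0)$ is a nontrivial finitely generated normal subgroup of infinite index in the free group $\varphi(H^0)$. No such subgroup exists. Therefore $\Lambda(K)\subsetneq\Lambda(H)\subset\Lambda$, and $\delta^*>s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdim}]
We first show that $G$ has property $(P_s)$ for $0<s<\delta^*$. Choose $K$ as in the definition of $\delta^*$, with $\delta(K)>s$. A small open neighbourhood $D\subset X$ of a point of $\Lambda\setminus\Lambda(K)$ is wandering for $K$. By the Bishop--Jones theorem, there is $c$ such that the Borel set
\[
\{\eta\in\bd:\gp{k\0}{\eta}\ge\|k\|-c\text{ for infinitely many }k\in K\}
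\]
has dimension greater than $s$. By Frostman's lemma, it carries a probability measure $\omega$ that gives mass $\lesssim r^s$ to every ball of radius $r$.

Given $N$, choose measurably for each $\eta$ in this set an element $k(\eta)$ as above with $\|k(\eta)\|\ge N$. If $\gp{k(\eta)\0}{y}\ge t$, then $\|k(\eta)\|\ge t$, and so $\gp\eta y\ge t-c-\kappa$. By \eqref{shadow}, the image of $\omega$ under $\eta\mapsto k(\eta)$ is $(M,s)$-spread with $M$ independent of $N$. Restricting it to a finite set of mass at least $1/2$ and normalizing proves $(P_s)$.

Now let $s_j>0$ increase strictly to $\delta^*$, and choose disjoint open sets $O^j\subset X\setminus\{\0\}$ meeting $\Lambda$. Apply Proposition \ref{construction} with $s=s_{j+1}$, $h(r)=r^{s_j}$ and $O=O^j$ to obtain independent groups $G_1^j,G_2^j,\ldots$. By the last assertion of that proposition and ping-pong, the whole family $(G_i^j)_{i,j}$ is independent. Hence so are the groups $G_i=\langle G_i^j:j\ge1\rangle$. The set $\bigcap_i\Lr(G_i)$ contains $\bigcap_i\Lr(G_i^j)$ for each $j$, so its dimension is at least $\delta^*$. It is contained in $\Lr(G)$, so its dimension is at most $\delta$. Lemma \ref{deltastar} finishes the proof.
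\end{proof}

\begin{remark}
For $d\ge4$ we have not decided whether the dimension $\delta(G)$ is attained in \emph{every} non-elementary discrete group. Our proofs give this under (B), and more generally whenever $\delta^*=\delta$. Wise has conjectured that every cocompact real hyperbolic lattice acts properly and cocompactly on a CAT(0) cube complex; see the discussion in \cite{Bogachev}. Together with Agol's theorem \cite{Agol}, this would make Theorem \ref{thmgauge} applicable to all cocompact lattices. Does $\delta^*=\delta$ hold for every non-elementary discrete subgroup of $\Isom(\bH^d)$?
\end{remark}

\end{document}
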